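\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks[4]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\TT}{\mathcal T}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\hconv}{h_{\mathrm{conv}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\cv}{cv}

\begin{document}

\title[The variational principle for Markov operators]{The variational principle for Markov operators and their induced systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact metric space and $T$ a Markov operator on $C(X)$. Downarowicz and Frej proved that the topological entropy of $T$ is at least the entropy of every invariant measure, and left open whether it is the supremum of these entropies. We show that this can fail, even when $T$ is minimal and uniquely ergodic. The supremum equals a different topological invariant: the growth rate of the number of vectors whose convex hull approximates all orbit segments. Using the induced system on the space of probability measures, we show that the supremum vanishes if and only if the topological entropy does. There is no further relation between the two numbers.
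\end{abstract}

\maketitle

\section{Introduction}
The variational principle states that the topological entropy of a continuous map is the supremum of the entropies of its invariant measures (see \cite{Wa}). Both kinds of entropy have been extended from maps to Markov operators. Measure-theoretic definitions were proposed by Ghys, Langevin and Walczak \cite{GLW}, by Alicki, Andries, Fannes and Tuyls \cite{AAFT}, and by Makarov \cite{Ma}. In 2005 Downarowicz and Frej \cite{DF} showed that they all give the same number $h_\mu(T)$. Later Austin \cite{Au} identified this number with the entropy of the backward tail of the associated Markov chain.

Downarowicz and Frej also introduced the topological entropy $\htop(T)$ of a Markov operator, in three equivalent ways, and proved one half of the variational principle:
\begin{equation}\label{half}
\sup_\mu h_\mu(T)\le \htop(T).
\end{equation}
Whether equality holds was left open; see also \cite[Chapters 12 and 13]{Do}. We know of no earlier result in the reverse direction, even on whether $\htop(T)>0$ forces some invariant measure to have positive entropy.

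Under a Markov operator, the orbit of a point is a sequence of probability measures. The question therefore belongs to the theory of induced systems, which goes back to Bauer and Sigmund \cite{BS}. For maps, Glasner and Weiss \cite{GW} proved that zero entropy passes to the induced system. Kerr and Li \cite{KL05} related this to the geometry of Banach spaces, Liu and Wei \cite{LW} treated relative uniformly positive entropy, and Li and Liu \cite{LL} described the IE-tuples of induced systems.

The argument of Liu and Wei has two parts. First, general measures are replaced by averages of finitely many Dirac measures. Second, Markov's inequality turns a measure that is nearly correct at every time into points that are correct at most times. The exceptional times are then removed by counting, before the Sauer--Shelah lemma is applied. In this paper we carry this method over to Markov operators and settle the question above.

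More precisely, let $X$ be a compact metric space and let $T\colon C(X)\to C(X)$ be a \textbf{Markov operator}, that is, a positive linear operator with $T1=1$. Its dual restricts to a continuous map $\widetilde T$ of the space $\M(X)$ of Borel probability measures. Let $\M(X,T)$ be the set of fixed points of $\widetilde T$ (see Section \ref{sec:pre} for the remaining definitions).

\begin{thm}\label{main}
As $T$ ranges over all Markov operators, the pair
$$\Big(\sup_{\mu\in\M(X,T)}h_\mu(T),\ \htop(T)\Big)$$
takes exactly the values $(0,0)$ and $(a,b)$ with $0<a\le b\le\infty$. Moreover, for every $a\in(0,\infty)$ there is a minimal Markov operator $T$ with a unique invariant measure $\mu$ such that $h_\mu(T)=a$ and $\htop(T)=\infty$.
\end{thm}

Thus equality in \eqref{half} fails, and the failure cannot be blamed on points outside the supports of the invariant measures. Nevertheless the left side of \eqref{half} has a topological description. The number $\htop(T)$ counts the vectors needed to approximate all orbit segments $(T^kf(x))_{0\le k<n}$. We define the \emph{convex entropy} $\hconv(T)\le\htop(T)$ by counting instead the vectors in the unit cube whose convex hull approximates them. This is in the spirit of the approximation entropies of Voiculescu \cite{Vo} and Kerr and Li \cite{KL05}, except that our vectors need not come from functionals on $C(X)$.

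\begin{thm}\label{vp}
For every Markov operator $T$ on $C(X)$,
$$\hconv(T)=\sup_{\mu\in\M(X,T)}h_\mu(T).$$
\end{thm}

The next theorem contains the restriction on the pairs in Theorem \ref{main}. It extends to Markov operators the theorem of Glasner and Weiss, as well as the description of positive entropy by independence \cite{GW,HY,KL07}. We write $[n]=\{0,1,\dots,n-1\}$.

\begin{thm}\label{positive}
For a Markov operator $T$ on $C(X)$, the following are equivalent:
\begin{itemize}
\item[(1)] $h_\mu(T)>0$ for some $\mu\in\M(X,T)$;
\item[(2)] there are a continuous $f\colon X\to[0,1]$ and $c>0$ such that, for every large $n$, some $J\subseteq[n]$ with $|J|\ge cn$ has the following property: for each $w\in\{0,1\}^J$ there is $x\in X$ with $|T^kf(x)-w_k|\le\frac13$ for all $k\in J$;
\item[(3)] $\htop(T)>0$;
\item[(4)] $(\M(X),\widetilde T)$ has positive topological entropy;
\item[(5)] $(\M(X),\widetilde T)$ has infinite topological entropy.
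\end{itemize}
\end{thm}

Section \ref{sec:pre} collects definitions and tools. Theorems \ref{vp} and \ref{positive} are proved in Sections \ref{sec:vp} and \ref{sec:pos}. The examples that complete the proof of Theorem \ref{main} are constructed in Section \ref{sec:ex}. The appendix contains proofs of the facts about the backward tail that we use.

\section{Preliminaries}\label{sec:pre}
Throughout, $T$ is a Markov operator on $C(X)$, $\N=\{1,2,\dots\}$, and logarithms are natural. For a vector $u$ with finitely many coordinates we put $\|u\|_1=\sum_i|u_i|$ and $\|u\|_\infty=\max_i|u_i|$.

\subsection{Markov operators and induced systems}
The map $\widetilde T$ is given by $(\widetilde T\nu)(f)=\nu(Tf)$, and $(\M(X),\widetilde T)$ is the \textbf{induced system}. The set $\M(X,T)$ is nonempty and compact. The transition probabilities $\widetilde T\delta_x$ extend $T$ to bounded Borel functions. They define a Markov chain $(\xi_k)_{k\ge0}$, whose law when $\xi_0=x$ is denoted by $\PP_x$. Thus $\E_xf(\xi_k)=T^kf(x)$.

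We call $T$ \textbf{minimal} if there is no nonempty closed set $Z\ne X$ with $\widetilde T\delta_x(Z)=1$ for all $x\in Z$. Such a set would carry an invariant measure. Hence $T$ is minimal whenever it has a unique invariant measure and this measure has full support.

\subsection{Three entropies}
A \textbf{family} is a finite tuple $F=(f_1,\dots,f_d)$ of continuous functions from $X$ to $[0,1]$. Put $I_n=\{1,\dots,d\}\times[n]$ and
$$\Phi^F_n(x)=\big(T^kf_j(x)\big)_{(j,k)\in I_n}\in[0,1]^{I_n}.$$
Let $I$ be finite, $Z\subseteq[0,1]^I$ and $\varepsilon>0$. We denote by $\sep(Z,\varepsilon)$ the largest size of a subset of $Z$ whose mutual $\|\cdot\|_\infty$-distances exceed $\varepsilon$. We denote by $\cv(Z,\varepsilon)$ the least size of a set $V\subseteq[0,1]^I$ such that every point of $Z$ is within $\|\cdot\|_\infty$-distance $\varepsilon$ of $\conv V$. The \textbf{topological entropy} of \cite{DF} and the \textbf{convex entropy} are
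\begin{align*}
\htop(T)&=\sup_{F,\varepsilon}\ \limsup_{n\to\infty}\frac1n\log\sep\big(\Phi_n^F(X),\varepsilon\big),\\
\hconv(T)&=\sup_{F,\varepsilon}\ \limsup_{n\to\infty}\frac1n\log\cv\big(\Phi_n^F(X),\varepsilon\big).
\end{align*}
A maximal separated set is spanning, so $\hconv(T)\le\htop(T)$.

The pseudometrics $\max_j|\nu(f_j)-\nu'(f_j)|$ generate the uniform structure of $\M(X)$, and the vectors $\int\Phi_n^F\,d\nu$ with $\nu\in\M(X)$ form the set $\conv\Phi_n^F(X)$. Therefore
\begin{equation}\label{induced}
\htop(\M(X),\widetilde T)=\sup_{F,\varepsilon}\ \limsup_{n\to\infty}\frac1n\log\sep\big(\conv\Phi_n^F(X),\varepsilon\big).
\end{equation}

For a Borel function $f\colon X\to[0,1]$, let $\mathcal A_f$ be the partition of $X\times[0,1]$ into $\{(x,s):s\le f(x)\}$ and its complement. Let $\lambda$ be Lebesgue measure on $[0,1]$. Following \cite{DF}, the \textbf{entropy} of $\mu\in\M(X,T)$ is
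$$h_\mu(T)=\sup\ \limsup_{n\to\infty}\frac1nH_{\mu\times\lambda}\Big(\bigvee_{(j,k)\in I_n}\mathcal A_{T^kf_j}\Big),$$
where the supremum is over all finite tuples $(f_1,\dots,f_d)$ of Borel functions with values in $[0,1]$.

\subsection{The backward tail}
Fix $\mu\in\M(X,T)$. Let $\PP$ be the law on $X^{\Z}$ of the stationary chain $(\xi_k)_{k\in\Z}$ with marginal $\mu$, and let $\sigma$ be the shift, so that $\xi_k\circ\sigma=\xi_{k+1}$. Let $\mathcal F_k$ be the $\sigma$-algebra generated by $\{\xi_l:l\le k\}$. The \textbf{backward tail} $\TT=\bigcap_k\mathcal F_k$ is shift invariant. We write $h(\sigma,\TT)$ for the supremum of the entropies $h(\sigma,\mathcal P)$ over finite $\TT$-measurable partitions $\mathcal P$. For a bounded Borel function $f$ we put
$$\bar f=\E[f(\xi_0)\mid\TT].$$

\begin{lem}\label{tail}
The following hold.
\begin{itemize}
\item[(1)] For every bounded Borel $f$, $\ \E|T^kf(\xi_0)-\bar f\circ\sigma^k|\to0$ as $k\to\infty$.
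\item[(2)] For $A_1,\dots,A_d\in\TT$ and $t>0$ there are $m\in\N$ and a family $(f_1,\dots,f_d)$ such that $\E|T^kf_j(\xi_0)-1_{A_j}\circ\sigma^{m+k}|<t$ for all $j$ and all $k\ge0$.
\end{itemize}
\end{lem}

\begin{thm}[Austin \cite{Au}]\label{austin}
One has $h_\mu(T)=h(\sigma,\TT)$.
\end{thm}

Both statements are proved in Appendix \ref{app}.

\subsection{Counting lemmas}
Let $H_2(t)=-t\log t-(1-t)\log(1-t)$, and let $0<t\le\frac12$. A set of size $N$ has at most $e^{NH_2(t)}$ subsets of size at most $tN$. We also use Fano's inequality: if a $\{0,1\}$-valued random variable $\chi$ can be guessed from $v$ with error probability at most $t$, then $H(\chi\mid v)\le H_2(t)$.

\begin{lem}[Sauer \cite{Sa}, Shelah \cite{Sh}]\label{sauer}
Let $0<c\le\frac12$, $J_0\subseteq[n]$ and $W\subseteq\{0,1\}^{J_0}$ with $|W|>e^{nH_2(c)}$. Then there is $J\subseteq J_0$ with $|J|\ge cn$ and $W|_J=\{0,1\}^J$.
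\end{lem}

The next lemma passes from approximation on average to approximation at every time.

\begin{lem}\label{repair}
Let $I$ be finite, let $Z,V\subseteq[0,1]^I$ with $V$ finite, and let $0<\varepsilon\le1$, $0<t\le\frac12$.
\begin{itemize}
\item[(1)] If every point of $Z$ is within $\|\cdot\|_1$-distance $t\varepsilon|I|$ of $\conv V$, then
$$\log\cv(Z,\varepsilon)\le\log|V|+|I|\big(H_2(t)+t\log2\big).$$
\item[(2)] If every point of $Z$ is within $\|\cdot\|_1$-distance $t\varepsilon|I|$ of $V$, then
$$\log\sep(Z,2\varepsilon)\le\log|V|+|I|\big(H_2(t)+t\log(2/\varepsilon)\big).$$
\end{itemize}
\end{lem}
\begin{proof}
If $\|z-u\|_1\le t\varepsilon|I|$, then by Markov's inequality the set $D=\{i:|z_i-u_i|>\varepsilon\}$ has at most $t|I|$ elements.

(1) Let $V'$ consist of the vectors obtained from elements of $V$ by replacing at most $t|I|$ coordinates with $0$ or $1$. Then $\log|V'|$ is at most the stated bound. The convex hull of a product is the product of the convex hulls, so $\conv V'$ contains $(\conv V)|_{I\setminus D}\times[0,1]^D$. For $u\in\conv V$, this set contains the vector that equals $u$ off $D$ and $z$ on $D$. That vector is within $\|\cdot\|_\infty$-distance $\varepsilon$ of $z$.

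(2) Define $V'$ in the same way, with $\{0,1\}$ replaced by $\varepsilon\Z\cap[0,1]$, which has at most $2/\varepsilon$ points. Every point of $Z$ is within $\|\cdot\|_\infty$-distance $\varepsilon$ of $V'$. Hence $\sep(Z,2\varepsilon)\le|V'|$.
\end{proof}

\section{Convex entropy is the supremum of the measure entropies}\label{sec:vp}
Theorem \ref{vp} follows from Theorems \ref{lower} and \ref{upper} below. The first of these sharpens \eqref{half}.

\begin{thm}\label{lower}
For every $\mu\in\M(X,T)$ one has $h_\mu(T)\le\hconv(T)$.
\end{thm}
\begin{proof}
Let $\mathcal P=\{A_1,\dots,A_d\}$ be a $\TT$-measurable partition and let $0<t\le\frac18$. Take $m$ and $F$ from Lemma \ref{tail}(2), and put $\chi_{j,k}=1_{A_j}\circ\sigma^{m+k}$.

Fix $n$ and a set $V$ realizing $\cv(\Phi_n^F(X),t/2)$. Partition $X$ into finitely many Borel sets on which $\Phi_n^F$ oscillates by at most $t/2$. This gives a Borel assignment $x\mapsto p_x$ of probability vectors on $V$ with
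$$\Big\|\Phi_n^F(x)-\sum_{v\in V}p_x(v)v\Big\|_\infty\le t.$$
Let $v$ be a random element of $V$ whose law, given the whole path $\xi$, is $p_{\xi_0}$. Since $\chi_{j,k}\in\{0,1\}$ and $v_{j,k}\in[0,1]$, the sign of $v_{j,k}-\chi_{j,k}$ is determined by $\xi$. Thus
$$\E\big[|v_{j,k}-\chi_{j,k}|\ \big|\ \xi\big]=\big|\E[v_{j,k}\mid\xi]-\chi_{j,k}\big|\le t+|T^kf_j(\xi_0)-\chi_{j,k}|.$$
Hence $\E|v_{j,k}-\chi_{j,k}|\le2t$. By Markov's inequality, rounding $v_{j,k}$ gives $\chi_{j,k}$ with error probability at most $4t$. Fano's inequality now yields
$$H\Big(\bigvee_{k\in[n]}\sigma^{-k}\mathcal P\Big)=H\big((\chi_{j,k})_{(j,k)\in I_n}\big)\le\log|V|+dnH_2(4t).$$
So $h(\sigma,\mathcal P)\le\hconv(T)+dH_2(4t)$. Let $t\to0$ and apply Theorem \ref{austin}.
\end{proof}

For the reverse inequality we may assume that
$$h=\sup_{\mu\in\M(X,T)}h_\mu(T)<\infty.$$
We shall write $\Phi_n^F(x)$, up to a small error, as the expectation of a random vector obtained by encoding a trajectory of the chain block by block. Counting orbit segments through the statistics of their blocks is a device from universal coding, also used in \cite{BGH}.

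Fix a family $F=(f_1,\dots,f_d)$, $\eta\in(0,1)$ and $K>0$. A \textbf{code} consists of integers $m\ge0$ and $L\ge1$, a nonempty finite set $C\subseteq[0,1]^{I_L}$, and a function $\ell\colon C\to[0,\infty)$ with $\sum_{c\in C}e^{-\ell(c)}\le1$. Its \textbf{cost} is the continuous function
\begin{equation}\label{cost}
G(x)=\frac1L\min_{c\in C}\Big(\ell(c)+K\sum_{(j,i)\in I_L}|T^{m+i}f_j(x)-c_{j,i}|\Big).
\end{equation}

\begin{lem}\label{onecode}
For every $\mu\in\M(X,T)$ and $M\ge0$ there is a code with $m\ge M$ and $\mu(G)<h+\eta$.
\end{lem}
\begin{proof}
Put $\gamma=\eta/(4Kd)$ and $u_j=\gamma\lfloor\bar f_j/\gamma\rfloor$. The functions $u_j$ are $\TT$-measurable and take finitely many values in $[0,1]$. By Theorem \ref{austin}, there is $L$ such that $U=(u_j\circ\sigma^i)_{(j,i)\in I_L}$ satisfies $H(U)\le L(h+\eta/4)$. Let $C$ be the set of values that $U$ takes with positive probability, and let $\ell(c)=-\log\PP(U=c)$.

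By Lemma \ref{tail}(1), there is $m\ge M$ with $\E|T^kf_j(\xi_0)-u_j\circ\sigma^k|\le2\gamma$ for all $j$ and all $k\ge m$. Using $c=U\circ\sigma^m$ in \eqref{cost} at the point $\xi_0$, we get
$$\mu(G)\le H(U)/L+2Kd\gamma\le h+3\eta/4.\qedhere$$
\end{proof}

\begin{lem}\label{codes}
For every integer $M\ge0$ there are an integer $M'>M$ and a finite set $\mathfrak C$ of codes, each with $M\le m$ and $m+L\le M'$, such that
$$\PP_x\Big(\sum_{k\in[n]}G(\xi_k)<n(h+\eta)\text{ for some code in }\mathfrak C\Big)\longrightarrow1$$
as $n\to\infty$, uniformly in $x\in X$.
\end{lem}
\begin{proof}
By Lemma \ref{onecode} and compactness, finitely many open sets $\{\nu:\nu(G)<h+\eta\}$, given by codes with $m\ge M$, cover $\M(X,T)$. Let $\mathfrak C$ be the set of these codes, $\mathcal U$ the union of these sets, and $M'$ the largest value of $m+L$.

The compact set $\M(X)\setminus\mathcal U$ contains no invariant measure. Hence there are a family $(g_1,\dots,g_p)$ and $\theta>0$ such that $\max_i|\nu(Tg_i-g_i)|\ge\theta$ for all $\nu\notin\mathcal U$. For $\nu_n=\frac1n\sum_{k\in[n]}\delta_{\xi_k}$ we have
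$$n\,\nu_n(Tg_i-g_i)=\sum_{k\in[n]}\big(Tg_i(\xi_k)-g_i(\xi_{k+1})\big)+g_i(\xi_n)-g_i(\xi_0).$$
The terms of the sum are martingale differences bounded by $1$. So $\E_x|\nu_n(Tg_i-g_i)|\le2/\sqrt n$, and $\PP_x(\nu_n\notin\mathcal U)\le2p/(\theta\sqrt n)$.
\end{proof}

The code in Lemma \ref{codes}, and with it the delay $m$, depends on the whole trajectory. This could bias the expectation of the encoded vector. We control the bias by first finding a long range of delays that all give nearly the same predictions.

\begin{thm}\label{upper}
One has $\hconv(T)\le h$.
\end{thm}
\begin{proof}
Fix $F$ and $\eta$ as above, $\varepsilon\in(0,1]$ and $t\in(0,\frac12]$. Choose $K>0$ and $Q\in\N$ with
\begin{equation}\label{KQ}
\frac{h+1}{K}\le\frac{t\varepsilon d}4,\qquad\frac2{\sqrt Q}\le\frac{t\varepsilon}4.
\end{equation}
Applying Lemma \ref{codes} $Q$ times, we obtain $0=M_0<M_1<\dots<M_Q$ and finite sets of codes $\mathfrak C_1,\dots,\mathfrak C_Q$. Every code in $\mathfrak C_q$ satisfies $M_{q-1}\le m$ and $m+L\le M_q$. Let $n>M_Q$.

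\medskip
\textbf{Step 1: the set $V$.} Take a code in $\bigcup_q\mathfrak C_q$ and $\rho\in[L]$, and put
$$\Lambda_\rho=\{k\in[n]:k\equiv\rho\pmod L\}.$$
Every $l\in[n]$ with $l\ge\rho+m$ can be written uniquely as $l=k+m+i$ with $k\in\Lambda_\rho$ and $i\in[L]$. To each sequence $(c^k)_{k\in\Lambda_\rho}$ in $C$ with
\begin{equation}\label{short}
\sum_{k\in\Lambda_\rho}\ell(c^k)<n(h+\eta)
\end{equation}
we associate the vector $v\in[0,1]^{I_n}$ given by $v_{j,k+m+i}=c^k_{j,i}$, and $v_{j,l}=0$ for $l<\rho+m$.

The sum of $\exp(-\sum_k\ell(c^k))$ over all sequences is at most $1$. So at most $e^{n(h+\eta)}$ sequences satisfy \eqref{short}. Let $V$ consist of $0$ and all the vectors obtained in this way. Then
\begin{equation}\label{sizeV}
|V|\le Re^{n(h+\eta)},
\end{equation}
where $R$ does not depend on $n$.

\medskip
\textbf{Step 2: a stable range of delays.} Fix $x\in X$. Let $I'$ be the set of $(j,l)\in I_n$ with $l\ge M_Q$. For $(j,l)\in I'$ and $0\le r\le M_Q$ put
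$$Y^r_{j,l}=T^rf_j(\xi_{l-r})=\E_x[f_j(\xi_l)\mid\xi_0,\dots,\xi_{l-r}].$$
As $r$ decreases, this is a martingale with values in $[0,1]$ and mean $T^lf_j(x)$. By orthogonality of its increments,
$$\sum_{q=1}^Q\E_x\big(Y_{j,l}^{M_{q-1}}-Y_{j,l}^{M_q}\big)^2\le1.$$
Hence there is $q$, depending only on $x$ and $n$, with
$$\sum_{(j,l)\in I'}\E_x\big(Y_{j,l}^{M_{q-1}}-Y_{j,l}^{M_q}\big)^2\le\frac{dn}Q.$$
Put $\Delta_{j,l}=\max\{|Y^r_{j,l}-Y^{M_q}_{j,l}|:M_{q-1}\le r\le M_q\}$. Doob's $L^2$ maximal inequality and the Cauchy--Schwarz inequality give
\begin{equation}\label{doob}
\sum_{(j,l)\in I'}\E_x\Delta_{j,l}\le\frac{2dn}{\sqrt Q}.
\end{equation}

\medskip
\textbf{Step 3: a random element of $V$.} Let $\mathcal G$ be the event in Lemma \ref{codes} for the set $\mathfrak C_q$. On $\mathcal G$, choose a code in $\mathfrak C_q$ with $\sum_{k\in[n]}G(\xi_k)<n(h+\eta)$. Then choose $\rho\in[L]$ with
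$$\sum_{k\in\Lambda_\rho}L\,G(\xi_k)<n(h+\eta).$$
Finally, for $k\in\Lambda_\rho$, choose $c^k$ attaining the minimum in \eqref{cost} at $\xi_k$. All choices are from finite sets, so they can be made measurably. The sequence $(c^k)$ satisfies \eqref{short} and hence defines $v\in V$. Moreover,
$$\sum_{k\in\Lambda_\rho}\sum_{(j,i)\in I_L}|T^{m+i}f_j(\xi_k)-c^k_{j,i}|\le\frac{n(h+1)}K.$$
Off $\mathcal G$, put $v=0$.

Let $(j,l)\in I'$. On $\mathcal G$ we have $l\ge\rho+m$, so we may write $l=k+m+i$ as in Step 1. Then $T^{m+i}f_j(\xi_k)=Y^{m+i}_{j,l}$ and $M_{q-1}\le m+i\le M_q$. Thus, on $\mathcal G$,
$$\sum_{(j,l)\in I'}|v_{j,l}-Y^{M_q}_{j,l}|\le\frac{n(h+1)}K+\sum_{(j,l)\in I'}\Delta_{j,l}.$$
Since $q$ is not random, $\E_xY^{M_q}_{j,l}=T^lf_j(x)$. Taking expectations and using \eqref{doob}, we obtain
$$\|\E_xv-\Phi_n^F(x)\|_1\le dM_Q+dn\,\PP_x(\mathcal G^c)+\frac{n(h+1)}K+\frac{2dn}{\sqrt Q}.$$
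By \eqref{KQ} and Lemma \ref{codes}, the right side is at most $t\varepsilon dn$ for all large $n$, uniformly in $x$.

Now $\E_xv\in\conv V$, so Lemma \ref{repair}(1) and \eqref{sizeV} give
$$\limsup_{n\to\infty}\frac1n\log\cv(\Phi_n^F(X),\varepsilon)\le h+\eta+d\big(H_2(t)+t\log2\big).$$
Letting $\eta,t\to0$ completes the proof.
\end{proof}

\begin{rem}
The proof of Theorem \ref{lower} applies to every $n$. So $\hconv(T)$ is unchanged if $\limsup$ is replaced by $\liminf$ in its definition.
\end{rem}

\section{$\htop(T)>0$ if and only if some $h_\mu(T)>0$}\label{sec:pos}
In this section we prove Theorem \ref{positive}. The two nontrivial implications follow the two parts of the argument in \cite[Section 4]{LW}. To approximate by finite averages with a controlled number of terms we use Maurey's sampling argument \cite{Pi}.

\begin{proof}[Proof of Theorem \ref{positive}]
The implication $(5)\Rightarrow(4)$ is trivial, and $(3)\Rightarrow(4)$ follows from \eqref{induced}. If (2) holds, then $\sep(\Phi_n^{(f)}(X),\frac14)\ge2^{cn}$ for large $n$, so $(2)\Rightarrow(3)$. It remains to prove $(1)\Rightarrow(2)$, $(2)\Rightarrow(5)$ and $(4)\Rightarrow(1)$.

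\medskip
$(1)\Rightarrow(2)$. By Theorem \ref{austin} and subadditivity, there is $A\in\TT$ with $a=h(\sigma,\{A,A^c\})>0$. Choose $t\in(0,\frac12)$ with $H_2(t)+2t\log2<a/2$. By Lemma \ref{tail}(2), there are $m$ and a continuous $f\colon X\to[0,1]$ such that $\chi_k=1_A\circ\sigma^{m+k}$ satisfies $\E|T^kf(\xi_0)-\chi_k|<t^2/3$ for all $k\ge0$. Consider the random set
$$D=\{k\in[n]:|T^kf(\xi_0)-\chi_k|>\tfrac13\}.$$
Two applications of Markov's inequality give $\E|D|\le t^2n$ and $\PP(|D|>tn)\le t$.

Let $W$ be the set of words $(\chi_k)_{k\in[n]}$ produced by paths with $|D|\le tn$. Then
$$na\le H\big((\chi_k)_{k\in[n]}\big)\le\log2+\log|W|+tn\log2.$$
For each $w\in W$ choose one such path, with starting point $x_w$ and exceptional set $D_w$. There are at most $e^{nH_2(t)}$ possibilities for $D_w$. So for some $D_0$ with $|D_0|\le tn$, the set $W'=\{w:D_w=D_0\}$ has at least $|W|e^{-nH_2(t)}$ elements. Put $J_0=[n]\setminus D_0$. For large $n$,
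$$\big|W'|_{J_0}\big|\ge2^{-tn}|W'|\ge\tfrac12e^{n(a-H_2(t)-2t\log2)}\ge e^{na/2}.$$
Choose $c\in(0,\frac12)$ with $H_2(c)<a/2$. Lemma \ref{sauer} gives $J\subseteq J_0$ with $|J|\ge cn$ and $W'|_J=\{0,1\}^J$. For $w\in W'$ and $k\in J$ we have $|T^kf(x_w)-w_k|\le\frac13$, which proves (2).

\medskip
$(2)\Rightarrow(5)$. Let $Z$ be the projection of $\conv\Phi_n^{(f)}(X)$ to the coordinates in $J$. We claim that $Z\supseteq[\frac13,\frac23]^J$. Given $\alpha\in\mathbb R^J$, put $w_k=1$ if $\alpha_k\ge0$ and $w_k=0$ otherwise, and take $x$ as in (2). Then $\sum_k\alpha_kT^kf(x)\ge\sum_k\alpha_ku_k$ for every $u\in[\frac13,\frac23]^J$. So no hyperplane separates such a point $u$ from the compact convex set $Z$, and the claim follows. Thus $\sep(Z,\frac1{4N})\ge N^{cn}$ for every $N\in\N$. By \eqref{induced}, the induced system has entropy at least $c\log N$ for every $N$.

\medskip
$(4)\Rightarrow(1)$. Suppose that (1) fails. Then $\hconv(T)=0$ by Theorem \ref{upper}. Fix $F=(f_1,\dots,f_d)$, $\varepsilon\in(0,1]$ and $t\in(0,\frac12]$. Put $\gamma=t\varepsilon/2$ and choose an integer $N\ge\gamma^{-2}$. Let $V$ realize $\cv(\Phi_n^F(X),\gamma)$, so that $\log|V|=o(n)$. Let $V_N$ be the set of averages of $N$ elements of $V$, with repetitions allowed.

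Let $z\in\conv\Phi_n^F(X)$. By convexity, $\|z-u\|_\infty\le\gamma$ for some $u\in\conv V$. Take independent random elements $v^1,\dots,v^N$ of $V$ with mean $u$. Each coordinate of their average has variance at most $1/N$, so
$$\E\Big\|u-\frac1N\sum_{i=1}^Nv^i\Big\|_1\le\frac{dn}{\sqrt N}\le\gamma dn.$$
Hence $z$ is within $\|\cdot\|_1$-distance $t\varepsilon dn$ of $V_N$. Since $|V_N|\le|V|^N$, Lemma \ref{repair}(2) gives
$$\limsup_{n\to\infty}\frac1n\log\sep\big(\conv\Phi_n^F(X),2\varepsilon\big)\le d\big(H_2(t)+t\log(2/\varepsilon)\big).$$
Letting $t\to0$ and using \eqref{induced}, we see that (4) fails.
\end{proof}

\section{The variational principle fails for $\htop$}\label{sec:ex}
By Theorems \ref{lower} and \ref{positive}, no pairs other than those listed in Theorem \ref{main} can occur. The pair $(0,0)$ is realized on a one-point space. The rest of Theorem \ref{main} follows from Proposition \ref{pairs} and Theorem \ref{minimal}.

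We use the Jewett--Krieger theorem \cite{Je,Kr}: every ergodic automorphism of a nonatomic standard probability space is isomorphic to a minimal, uniquely ergodic homeomorphism of a Cantor set. In particular, there are such homeomorphisms with any prescribed entropy in $(0,\infty]$.

\begin{prop}\label{pairs}
For $0<a\le b\le\infty$ there is a Markov operator $T$ with $\sup_\mu h_\mu(T)=a$ and $\htop(T)=b$.
\end{prop}
\begin{proof}
Let $S$ be a homeomorphism of a compact metric space $Y$, with induced map $\widetilde S$. Let $X\subseteq\M(Y)$ be a closed $\widetilde S$-invariant set containing all Dirac measures. Define
$$Tf(\nu)=\int_Yf(\delta_{Sy})\,d\nu(y)\qquad(f\in C(X),\ \nu\in X).$$
After one step the chain is at a Dirac measure, and from then on it follows $S$. So the invariant measures of $T$ are those of $S$, and they have the same entropies by Theorem \ref{austin}. The classical variational principle gives $\sup_\mu h_\mu(T)=\htop(Y,S)$.

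For $k\ge1$ we have $T^kf(\nu)=(\widetilde S^k\nu)(g)$, where $g(y)=f(\delta_y)$. Every continuous $g\colon Y\to[0,1]$ arises in this way, and the coordinates with $k=0$ change the separation numbers only by a factor independent of $n$. Hence $\htop(T)=\htop(X,\widetilde S)$.

For $r\in\N$ consider the continuous equivariant map
$$\psi_r\colon Y^r\to\M(Y),\qquad\psi_r(y_1,\dots,y_r)=\frac1{2^r-1}\sum_{i=1}^r2^{i-1}\delta_{y_i}.$$
It is injective, because the mass of a point $y$ determines $\{i:y_i=y\}$.

If $b=\infty$, take $Y$ of entropy $a$ and $X=\M(Y)$. Then $\htop(T)\ge ra$ for every $r$, as in \cite{BS}. If $b<\infty$, choose $r$ with $b/r\le a$. Let $Y$ be the disjoint union of systems $Y_0$ and $Y_1$ of entropies $a$ and $b/r$, and put $X=\{\delta_y:y\in Y\}\cup\psi_r(Y_1^r)$. Then $\htop(Y,S)=a$ and $\htop(X,\widetilde S)=\max\{a,b\}=b$.
\end{proof}

In these examples the extra entropy comes from points that the chain leaves at once. To obtain a minimal example, we let a point split slowly into several far-apart translates of itself. We do this at all time scales, but so rarely that the backward tail is unaffected.

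\begin{thm}\label{minimal}
For every $a\in(0,\infty)$ there is a Markov operator $T$ with a unique invariant measure $\mu$ such that $\mu$ has full support, $h_\mu(T)=a$ and $\htop(T)=\infty$.
\end{thm}
\begin{proof}
Let $S$ be a minimal homeomorphism of a Cantor set $Y$ with a unique invariant measure $\nu$, and with $h_\nu(S)=a$.

\medskip
\textbf{Step 1: the operator.} For $i\in\N$ consider the Markov chain on $B_i=\{0,1,\dots,i\}$ that moves from $s$ to $s+1\pmod{i+1}$ with probability $q_i(s)$ and otherwise stays at $s$, where
$$q_i(0)=8^{-i},\qquad q_i(s)=2^{-i}\quad(1\le s\le i).$$
It is irreducible and aperiodic, and its stationary law $\pi_i$ is proportional to $1/q_i$. Hence
\begin{equation}\label{rare}
\pi_i(B_i\setminus\{0\})/\pi_i(0)=i4^{-i}.
\end{equation}
By stationarity, \eqref{rare} also bounds the probability that the chain started at $0$ is away from $0$ at any given time.

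Run these chains independently on $B=\prod_iB_i$. Let $P$ be the resulting Markov operator on $C(B)$, and put $\pi=\prod_i\pi_i$. Approximation by functions of finitely many coordinates shows that $P^kg\to\pi(g)$ uniformly for every $g\in C(B)$.

Almost surely only finitely many coordinates move in one step. For a finite set $E\subseteq\N$ and $\beta\in B$, let $p_E(\beta)$ be the probability that exactly the coordinates in $E$ move, and let $\beta^E$ be the resulting point. Put $D_E(\beta)=\sum_{i\in E}2^i(\beta^E_i-\beta_i)$, computed in $\Z$. On $X=Y\times B$ define
$$Tf(y,\beta)=\sum_Ep_E(\beta)\,f\big(S^{1+D_E(\beta)}y,\beta^E\big).$$
For $f\in C(X)$ each term is continuous. Since $p_E\le\prod_{i\in E}2^{-i}$, the series converges uniformly. So $T$ is a Markov operator on $C(X)$.

\medskip
\textbf{Step 2: the invariant measure and its entropy.} Let $B_*$ be the set of $\beta$ with finitely many nonzero coordinates. The chain never leaves $B_*$, and $\pi(B_*)=1$ by \eqref{rare}. Define a Borel bijection of $Y\times B_*$ by
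$$\Theta(y,\beta)=\big(S^{-\sum_i2^i\beta_i}y,\beta\big).$$
It carries the chain of $T$ to the chain that applies $S$ in the first coordinate and $P$ in the second.

Let $\mu\in\M(X,T)$. Its marginal on $B$ is $P$-invariant, hence equal to $\pi$. So $\mu'=\Theta_*\mu$ is well defined and invariant for the product chain, and its marginal on $Y$ is $\nu$. For $u\in C(Y)$ and $g\in C(B)$,
$$\mu'(u\otimes g)=\mu'\big((u\circ S^k)\otimes P^kg\big)\longrightarrow\nu(u)\pi(g).$$
Thus $\mu'=\nu\times\pi$. As $\nu$ is $S$-invariant, also $\mu=\nu\times\pi$. So $\mu$ is unique and has full support.

For the stationary chain write $\Theta(\xi_k)=(z_k,\beta(k))$. Then $z_k=S^kz_0$ for all $k\in\Z$, so $z_0$ is $\TT$-measurable modulo null sets. For $f=(u\otimes g)\circ\Theta$ we have
$$\bar f=\lim_{k\to\infty}T^kf(\xi_{-k})=\lim_{k\to\infty}u(z_0)P^kg(\beta(-k))=u(z_0)\pi(g).$$
These functions span a dense subspace of $L^1(\mu)$, so $\bar f$ is a function of $z_0$ for every bounded Borel $f$. By the two parts of Lemma \ref{tail}, the indicator of any set in $\TT$ is an $L^1$-limit of functions of the form $\bar f\circ\sigma^{-m}$. Hence $z_0$ generates $\TT$, and Theorem \ref{austin} gives $h_\mu(T)=h_\nu(S)=a$.

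\medskip
\textbf{Step 3: the topological entropy.} Choose a clopen set in $Y$ whose indicator $g$ generates a partition of entropy $a'>0$ under $S$. Fix $r\in\N$ and put $\kappa=\frac12(8r)^{-r}$. Choose $m$ with $\sum_{l>m}l4^{-l}\le\kappa/16$, and define a continuous function
$$f(y,\beta)=g\big(S^{-\sum_{l\le m}2^l\beta_l}y\big).$$
Let $i>m$ be so large that $n=2^i\ge8r$ and $1/i!\le\kappa/16$. Let $e\in B$ have $e_i=1$ and all other coordinates $0$.

Start the chain at $(y,e)$, and let $\beta(k)$ be its $B$-component at time $k\le n$. Then
$$f(\xi_k)=g(S^{\tau}y),\qquad\tau=k+n\big(\beta_i(k)-1\big)+\sum_{l>m,\ l\ne i}2^l\beta_l(k).$$
By \eqref{rare}, the last sum is nonzero with probability at most $\kappa/16$. We can couple the $i$-th coordinate with a binomial variable $N_k$, with parameters $k$ and $1/n$, so that $\beta_i(k)-1=N_k$ whenever $N_k<i$. Also $\PP(N_k\ge i)\le\binom ki n^{-i}\le1/i!$. Writing $w_k(s)=\PP(N_k=s)$, we conclude that
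\begin{equation}\label{mixture}
\Big|T^kf(y,e)-\sum_{s\ge0}w_k(s)\,g(S^{k+sn}y)\Big|\le\frac\kappa8.
\end{equation}

Now let $n/8\le k\le n/4$. For $s<k$,
$$\frac{w_k(s+1)}{w_k(s)}=\frac{k-s}{(s+1)(n-1)}\le\frac13.$$
Hence $\sum_{s'>s}w_k(s')\le w_k(s)/2$ for every $s$. Moreover, for $s\le r$,
$$w_k(s)\ge w_k(r)\ge\Big(\frac k{rn}\Big)^r\Big(1-\frac kn\Big)\ge\kappa.$$
Put $\Lambda=\{k+sn:n/8\le k\le n/4,\ s\in[r]\}$, so that $|\Lambda|\ge rn/8$. Suppose that $y$ and $y'$ have different patterns $(g(S^ly))_{l\in\Lambda}$ and $(g(S^ly'))_{l\in\Lambda}$. Choose $k$ for which they differ at some $k+sn\in\Lambda$, and take the least such $s$. The two sums in \eqref{mixture} then differ by at least $w_k(s)/2\ge\kappa/2$. Therefore
$$|T^kf(y,e)-T^kf(y',e)|\ge\kappa/4.$$

By the chain rule, the $\nu$-entropy of the pattern on $\Lambda$ is at least $a'|\Lambda|$. So there are at least $e^{a'|\Lambda|}$ patterns, and
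$$\sep\big(\Phi_n^{(f)}(X),\kappa/5\big)\ge e^{a'rn/8}$$
for $n=2^i$ and all large $i$. Since $f$ and $\kappa$ do not depend on $i$, we get $\htop(T)\ge a'r/8$. As $r$ is arbitrary, $\htop(T)=\infty$.
\end{proof}

\appendix
\section{Proofs of Lemma \ref{tail} and Theorem \ref{austin}}\label{app}
Theorem \ref{austin} is due to Austin \cite{Au}, following earlier work of Makarov \cite{Ma}. We include a proof in our notation.

\begin{proof}[Proof of Lemma \ref{tail}]
(1) By the Markov property,
$$T^kf(\xi_0)=\E[f(\xi_0)\mid\mathcal F_{-k}]\circ\sigma^k.$$
Now apply the reverse martingale theorem.

(2) Each $A_j$ belongs to $\mathcal F_{-m}$. Since past and future are conditionally independent given the present,
$$\E[1_{A_j}\mid\xi_l,\ l\ge-m]=\E[1_{A_j}\mid\xi_{-m}].$$
The left side tends to $1_{A_j}$ in $L^1$ as $m\to\infty$. Continuous functions are dense in $L^1(\mu)$. So for large $m$ there are continuous $f_j\colon X\to[0,1]$ with $\E|f_j(\xi_{-m})-1_{A_j}|<t$ for all $j$. Compose with $\sigma^{m+k}$ and take the conditional expectation with respect to $\mathcal F_0$. This sends $f_j(\xi_k)$ to $T^kf_j(\xi_0)$ and fixes $1_{A_j}\circ\sigma^{m+k}$.
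\end{proof}

\begin{proof}[Proof of Theorem \ref{austin}]
We work on $(X^{\Z}\times[0,1],\PP\times\lambda)$ and write $s$ for the second coordinate. For $[0,1]$-valued functions $u,u'$ on $X^{\Z}$, the events $\{s\le u\}$ and $\{s\le u'\}$ differ on a set of measure $\E|u-u'|$.

Let $\mathcal P=\{A_1,\dots,A_d\}$ be a $\TT$-measurable partition and $0<t\le\frac12$. With the family from Lemma \ref{tail}(2), Fano's inequality gives
$$H\Big(\bigvee_{k\in[n]}\sigma^{-k}\mathcal P\Big)\le H_{\mu\times\lambda}\Big(\bigvee_{(j,k)\in I_n}\mathcal A_{T^kf_j}\Big)+dnH_2(t).$$
Dividing by $n$ and letting $n\to\infty$ and then $t\to0$, we get $h(\sigma,\TT)\le h_\mu(T)$.

Conversely, let $f_1,\dots,f_d$ be Borel functions with values in $[0,1]$. For an integer $q\ge4$ put $u_j=\lfloor q\bar f_j\rfloor/q$. By Lemma \ref{tail}(1), $\E|T^kf_j(\xi_0)-u_j\circ\sigma^k|\le2/q$ for all large $k$. The event $\{s\le u_j\circ\sigma^k\}$ is determined by $\lceil qs\rceil$ and $u_j\circ\sigma^k$. By Fano's inequality,
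$$H_{\mu\times\lambda}\Big(\bigvee_{(j,k)\in I_n}\mathcal A_{T^kf_j}\Big)\le H\big((u_j\circ\sigma^k)_{(j,k)\in I_n}\big)+dnH_2(2/q)+O(1)$$
as $n\to\infty$. The functions $u_j$ generate a finite $\TT$-measurable partition. Dividing by $n$ and letting $n\to\infty$ and then $q\to\infty$, we get $h_\mu(T)\le h(\sigma,\TT)$.
\end{proof}

\end{document}
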